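# Small constant mean curvature double bubbles: a short existence proof and a corrected orientation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Matteo and Malchiodi stated that small constant mean curvature double bubbles exist near every nondegenerate critical point of the scalar curvature, and that they can be aligned with any eigenspace of the Ricci tensor. We give a short, self-contained proof of existence and multiplicity, in all dimensions and for all admissible mean curvatures. The main tool is a piecewise quadratic potential, which replaces the explicit curvature expansions by one integration by parts. The same computation shows that the alignment statement is false in dimensions three and higher. We give a counterexample and prove the correct orientation law.

## 1. Introduction

Let $(M,G)$ be a closed Riemannian manifold of dimension $n=m+1\ge2$, with scalar curvature $\mathrm{Sc}$. Fix $H_0\ge0$ and $H_1,H_2>0$ with $H_1=H_0+H_2$.

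A *double bubble* consists of three embedded $m$-discs, its *sheets*, which have a common boundary, are otherwise disjoint, and bound two chambers. We call it a *$\rho$-bubble* if the sheets are smooth up to the boundary, meet at $120^\circ$, and have constant mean curvatures $H_0/\rho$, $H_1/\rho$, $H_2/\rho$. The model is the standard double bubble $\Sigma\subset\mathbb R^n$ with mean curvatures $H_i$ and axis $e=e_n$.

### Previous results

Ye [Y] constructed small constant mean curvature spheres near nondegenerate critical points of $\mathrm{Sc}$. Pacard and Xu [PX] gave a variational version of the construction. For double bubbles, the main theorem of Di Matteo and Malchiodi [DM, Theorem 1.1] makes two assertions about a nondegenerate critical point $p$ of $\mathrm{Sc}$.

* **(E)** For all small $\rho$ there is a $\rho$-bubble in a ball of radius $O(\rho)$ about $p$.
* **(A)** This bubble can be taken aligned along a direction in any prescribed eigenspace of $\mathrm{Ric}_p$.

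Their Theorems 1.4 and 1.6 add multiplicity statements. Their argument uses expansions of both fundamental forms of the perturbed sheets, an auxiliary divergence equation, and nested contractions. It also uses the nondegeneracy theorem of [D] and a reparametrization theorem of Cicalese, Leonardi and Maggi. I know of no other proof and of no published correction.

### Results

**We prove (E) in full. We do not prove (A), because it is false.** We disprove it and replace it by a correct statement.

For an orthonormal frame $f:\mathbb R^n\to T_qM$, put
$$\chi_{f,\rho}(x)=\exp_q(\rho fx).$$
Fix $\alpha\in(0,1)$. Write $UTM$ and $\mathbb PTM$ for the unit and projective tangent bundles, and $\operatorname{cat}$ for the Lusternik–Schnirelman category.

**Theorem 1 (existence and multiplicity).** *The following hold for all sufficiently small $\rho>0$.*

*(a) If $p$ is a nondegenerate critical point of $\mathrm{Sc}$, then a ball of radius $O(\rho)$ about $p$ contains at least two distinct $\rho$-bubbles. If $H_0=0$, it contains at least $m+1$.*

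*(b) Without any assumption on $\mathrm{Sc}$, there are at least $\operatorname{cat}(UTM)$ distinct $\rho$-bubbles if $H_0>0$, and at least $\operatorname{cat}(\mathbb PTM)$ if $H_0=0$.*

*In a suitable chart $\chi_{f,\rho}$, each of these bubbles is $O(\rho^2)$-close to $\Sigma$ in $C^{2,\alpha}$.*

If $\mathrm{Ric}_p$ is a multiple of $G$, as it always is for $n=2$, then (A) says nothing. In that case Theorem 1 gives the three theorems of [DM] as stated.

To discuss alignment, say that $\rho_j$-bubbles $S_j$, with $\rho_j\to0$, *concentrate at* $(p,s)\in UTM$ if the following holds. There are frames $f_j$, converging to a frame $f$ at $p$ with $fe=s$, such that the sheets of $\chi_{f_j,\rho_j}^{-1}(S_j)$ converge to those of $\Sigma$ in $C^{2,\alpha}$, as parametrized closed discs. The bubbles in [DM, §5] are perturbations of $\Sigma$ of size $O(\rho^2)$ in every $C^{k,\alpha}$. So (A) asserts concentration, along a subsequence, at some $(p,s)$ with $s$ in the given eigenspace.

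**Theorem 2 (orientation).** *There are a constant $\beta>0$ and a quadratic form $Q$ on curvature tensors of $\mathbb R^n$, depending only on $m$ and the $H_i$, such that*
$$W_p(s)=\beta\,\nabla^2\mathrm{Sc}_p(s,s)+Q(f^*\mathrm{Rm}_p),\qquad s=fe,$$
*is a well-defined function on the unit sphere of $T_pM$ with the following properties.*

*(a) If bubbles concentrate at $(p,s)$, then $p$ is a critical point of $\mathrm{Sc}$ and $s$ is a critical point of $W_p$.*

*(b) Conversely, if $p$ and $s$ are nondegenerate critical points of these functions, then there are $\rho$-bubbles for all small $\rho$ which concentrate at $(p,s)$.*

**Theorem 3 (failure of (A)).** *Let $n\ge3$ and fix any admissible $H_i$. Every closed $n$-manifold has a metric and a nondegenerate critical point $p$ of $\mathrm{Sc}$ such that no sequence of bubbles concentrates at $(p,s)$ for any unit eigenvector $s$ of $\mathrm{Ric}_p$.*

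### What is new in the proof

The framework is the variational Lyapunov–Schmidt reduction of [PX] and [DM]. Four devices make it short.

1. A potential $u$ expresses the variation of the energy of $\Sigma$ with respect to the metric through scalar curvature alone (Lemma 4).
2. All three sheets are parametrized conformally by one disc. The problem becomes a local elliptic system, solved by one application of the implicit function theorem.
3. Nondegeneracy is proved directly, by dividing by the distance to the axis (Lemma 5).
4. Position and axis are read off from the longest chord of the bubble (Lemma 8).

Theorem 1 is proved in §§2–5. Beyond standard Riemannian geometry and the implicit function theorem, we use two classical tools.

* *Schauder theory.* On a ball, $\Delta w=\psi\in C^{0,\alpha}$ has a unique $C^{2,\alpha}$ solution with zero boundary values. It also has a unique one with $\partial_rw+w$ prescribed in $C^{1,\alpha}$ on the boundary [GT, Theorems 6.14 and 6.31]. A $C^{2,\alpha}$ hypersurface of constant mean curvature is smooth in its interior.
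* *Lusternik–Schnirelman theory.* A smooth function on a closed manifold $Z$ has at least $\operatorname{cat}(Z)$ critical points. Moreover $\operatorname{cat}(S^m)=2$ and $\operatorname{cat}(\mathbb{RP}^m)=m+1$.

## 2. The standard double bubble and its potential

Write $x=(y,z)\in\mathbb R^m\times\mathbb R$, and take the index $i$ modulo $3$. The triple $(h_0,h_1,h_2)=(-H_0,H_1,-H_2)$ has sum zero. After multiplying $\rho$ and the $H_i$ by a common constant, we may therefore assume
$$h_i=m\sin\theta_i,\qquad -\tfrac\pi3<\theta_0\le0,\qquad \theta_1=\theta_0+\tfrac{2\pi}3,\qquad \theta_2=\theta_0-\tfrac{2\pi}3 .$$
Put $k_i=\sin\theta_i$ and $c_i=\cos\theta_i$. The triples $(k_i)$ and $(c_i)$ form a basis of the triples with sum zero. Define
$$\phi_i=\tfrac12k_i(|x|^2-1)+c_iz,\qquad N_i=\nabla\phi_i=k_ix+c_ie .$$
Then $\sum\phi_i=0$ and $|N_i|^2=1+2k_i\phi_i$. So $\{\phi_i=0\}$ is a sphere or a hyperplane, with unit normal $N_i$ and mean curvature $h_i$.

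Let $D\subset\mathbb R^m$ be the closed unit disc, with variable $\xi$ and $r=|\xi|$. The sheet $\Sigma_i\subset\{\phi_i=0\}$ is the image of $D$ under the inverse stereographic projection
$$F_i(\xi)=\frac{\big((1+t_i^2)\xi,\ t_i(1-r^2)\big)}{1+t_i^2r^2},\qquad t_i=\tan\frac{\theta_i}2 .$$
This map is conformal, and we use it to identify functions on $\Sigma_i$ and on $D$. We call $F_i(0)$ the *pole* of $\Sigma_i$. There $N_i=e$.

On the junction $\Gamma=\partial D\times\{0\}$, each $F_i$ is the identity. The outward unit conormal is $\nu_i=\partial_rF_i=c_ix-k_ie$, and
$$N_{i+1}-N_{i-1}=\sqrt3\,\nu_i,\qquad e=c_iN_i-k_i\nu_i\qquad\text{on }\Gamma. \tag{1}$$

For $j=1,2$, the chamber $B_j$ lies between $\Sigma_0$ and $\Sigma_j$, inside the sphere $\{\phi_j=0\}$. The centres $\zeta_je$ of these two spheres satisfy $\zeta_1-\zeta_2=\cot\theta_2-\cot\theta_1>0$. The normal $N_2$ points into $B_2$, $N_0$ points from $B_2$ into $B_1$, and $N_1$ points out of $B_1$.

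For a metric $g$ and a double bubble $S$ near $\Sigma$, define
$$E_g(S)=\operatorname{Area}_g(S)-H_1\operatorname{Vol}_g(B_1(S))-H_2\operatorname{Vol}_g(B_2(S)).$$
Let $\mathsf N_i$ and $\mathsf H_i$ denote the unit normals and mean curvatures of its sheets $S_i$ in the metric $g$. If the sheets meet at $120^\circ$, their conormals sum to zero. The first variation of $E_g$ along a deformation with velocity $Z$ is then
$$\sum_i\int_{S_i}(\mathsf H_i-h_i)\,g(Z,\mathsf N_i). \tag{2}$$

Define the *potential*
$$u=-\phi_1\ \text{ on }B_1,\qquad u=\phi_2\ \text{ on }B_2,\qquad u=0\ \text{ outside}.$$
It is positive in the chambers. It extends to a Lipschitz function on $\mathbb R^n$, because $-\phi_1-\phi_2=\phi_0$ vanishes on $\Sigma_0$. For a single ball, this is a multiple of the potential of Miao and Tam [MT]. Describing the cells by the $\phi_i$ is the spherical Voronoi viewpoint of [MN].

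**Lemma 4.** *The functional $g\mapsto E_g(\Sigma)+\frac12\int u\,\mathrm{Sc}_g\,dx$ has zero derivative at the Euclidean metric $\delta$.*

*Proof.* When we cross $\Sigma_i$ in the direction $N_i$, the gradient of $u$ jumps by $N_i$. In $B_j$ we have $\nabla^2u=-(H_j/m)I$. Hence, as distributions,
$$(\Delta u)I-\nabla^2u=\sum_i(I-N_i\otimes N_i)\,dA_{\Sigma_i}-(H_1\mathbf 1_{B_1}+H_2\mathbf 1_{B_2})I .$$
Pair both sides with a symmetric tensor field $\gamma$. The right side gives twice the derivative of $E_g(\Sigma)$ in the direction $\gamma$. The left side gives $\int u\,(\Delta\operatorname{tr}\gamma-\operatorname{div}\operatorname{div}\gamma)$. The expression in parentheses is minus the derivative of $\mathrm{Sc}_g$ in the direction $\gamma$. ∎

## 3. Deformations and the linear problem

Let
$$\mathcal X=\{w\in C^{2,\alpha}(D,\mathbb R^3):\ w_0+w_1+w_2=0\text{ on }\partial D\}.$$
For $w\in\mathcal X$ put
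$$F_i^w=F_i+V_i,\qquad V_i=w_iN_i+\tfrac1{\sqrt3}(w_{i+1}-w_{i-1})\,r\partial_rF_i. \tag{3}$$
Tangential corrections of this kind are standard at triple junctions; see [DGK].

At each point of $\Gamma$ there is a unique vector $V$ normal to $\Gamma$ with $V\cdot N_i=w_i$ for all $i$. By (1), $V_0=V_1=V_2=V$ there. So for small $w$, the maps $F_i^w$ parametrize a double bubble $\Sigma^w$.

We linearize at $w=0$ in the Euclidean metric. The derivative of $\mathsf H_i$ is the Jacobi operator
$$J_iw_i=-(\Delta_{\Sigma_i}+mk_i^2)w_i .$$
The derivative of $\mathsf N_i$ is $\dot N_i=-\nabla w_i+k_iV_i^{\top}$. By (1), on $\Gamma$ we have
$$\dot N_i\cdot\nu_i=-b_iw_i-V\cdot e,\qquad\text{where } b_i=\partial_r-c_i .$$
Hence the derivative of $\mathsf N_0\cdot\mathsf N_j$ is $\sin(\theta_j-\theta_0)(b_jw_j-b_0w_0)$ for $j=1,2$. Up to these two nonzero sine factors, the linearized problem is given by
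$$Lw=\big((J_iw_i)_i,\ b_1w_1-b_0w_0,\ b_2w_2-b_0w_0\big).$$
This operator maps $\mathcal X$ to $\mathcal Y=C^{0,\alpha}(D,\mathbb R^3)\times C^{1,\alpha}(\partial D,\mathbb R^2)$.

Let $\mathfrak k$ be the $(2m+1)$-dimensional space of Killing fields
$$\kappa(x)=v+Ax,\qquad v=(v',v_n)\in\mathbb R^n,\qquad Ax=(-z\omega,\ \omega\cdot y),\quad\omega\in\mathbb R^m .$$
Write $\kappa^\perp\in\mathcal X$ for the triple of normal components on $\Sigma$:
$$\kappa_i^\perp=v_n\,N_i\cdot e+(k_iv'+c_i\omega)\cdot y. \tag{4}$$
Finally, let
$$\mathcal X_0=\{w\in\mathcal X:\ w_1(0)+w_2(0)=0,\ \ dw_1(0)=dw_2(0)=0\}.$$
If $\kappa^\perp\in\mathcal X_0$, then $v_n=0$ and $k_jv'+c_j\omega=0$ for $j=1,2$, so $\kappa=0$. Thus $\kappa\mapsto\kappa^\perp$ is injective. Its image $K$ satisfies $\mathcal X=K\oplus\mathcal X_0$, since $\mathcal X_0$ is defined by $2m+1$ conditions.

**Lemma 5.** *The kernel of $L$ is $K$. The map $(w,\kappa)\mapsto Lw-(\kappa^\perp,0,0)$ is an isomorphism $\mathcal X_0\times\mathfrak k\to\mathcal Y$.*

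The first assertion is the theorem of [D], which we reprove.

*Proof. The kernel.* The functions $N_i\cdot e$ and $y_1,\dots,y_m$ are first spherical harmonics on $\{\phi_i=0\}$, or affine functions if $k_i=0$. So $J_i$ annihilates them. On $\Gamma$ we have $b_i(N_i\cdot e)=-1$ and $b_iy_l=0$. Hence $K\subset\ker L$.

Conversely, let $Lw=0$. Let $\hat w_i(r)$ be the coefficient in $w_i$ of a spherical harmonic of degree $\ell$ on $S^{m-1}$. For $m=1$ only $\ell=0,1$ occur. With $\eta=|y|$ and $\lambda=\ell(\ell+m-2)$, we get the ordinary differential equation
$$(\Delta_{\Sigma_i}+mk_i^2)\hat w_i=\lambda\eta^{-2}\hat w_i. \tag{5}$$
At $r=1$, the $\hat w_i$ sum to zero and $b_i\hat w_i$ is independent of $i$.

For $\ell=0,1$, apply Green's formula on $\{|\xi|\le r\}$ to $w_i$ and the explicit solution of degree $\ell$ above. It shows that the two radial coefficients have zero Wronskian, so they are proportional. We now treat the three cases.

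* The part of $w_i$ of degree $0$ is $\mu_iN_i\cdot e$ with $\mu_i\in\mathbb R$. Since $b_i(N_i\cdot e)=-1$, the $\mu_i$ are equal. This part lies in $K$.
* The part of degree $1$ is $\mu_i\cdot y$, with $\mu_i\in\mathbb R^m$ and $\sum\mu_i=0$. So $\mu_i=k_iv'+c_i\omega$ for some $v',\omega$. This part lies in $K$ by (4).
* Let $\ell\ge2$. Then $\hat w_i=O(r^2)$ and $\hat w_i'=O(r)$, so $\psi_i=\hat w_i/\eta$ is Lipschitz. Since $\eta$ solves (5) with $\lambda=m-1$, we have
$$\operatorname{div}(\eta^2\nabla\psi_i)=(\lambda-m+1)\psi_i .$$
On $\Gamma$, the $\psi_i$ sum to zero and $\partial_r\psi_i=b_i\hat w_i$ is independent of $i$. Multiply by $\psi_i$, integrate and sum. The boundary terms cancel, leaving
$$\sum_i\int_{\Sigma_i}\Big(\eta^2|\nabla\psi_i|^2+(\lambda-m+1)\psi_i^2\Big)=0 .$$
As $\lambda>m-1$, all $\psi_i$ vanish.

Thus $\ker L=K$.

*The isomorphism.* Multiply each $J_i$ by the squared conformal factor of $F_i$. Then $L$ differs by lower-order terms, which are compact, from
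$$w\mapsto\big(-\Delta w,\ (\partial_r+1)(w_1-w_0),\ (\partial_r+1)(w_2-w_0)\big).$$
This operator is invertible: it splits into a scalar Dirichlet problem for $w_0+w_1+w_2$ and scalar Robin problems for $w_1-w_0$ and $w_2-w_0$. So $L$ is Fredholm of index zero. The map in the lemma also has index zero, since $\operatorname{codim}\mathcal X_0=\dim\mathfrak k$.

It remains to prove injectivity. If $Lw=(\kappa^\perp,0,0)$, Green's formula gives
$$\sum_i\int_{\Sigma_i}(\kappa_i^\perp)^2=\int_\Gamma\sum_i\big(w_i\,b_i\kappa_i^\perp-\kappa_i^\perp\,b_iw_i\big)=0 .$$
So $\kappa=0$, and $w\in K\cap\mathcal X_0=\{0\}$. ∎

## 4. The reduced energy

From now on, move the origin of $\mathbb R^n$ along the axis so that
$$\int u(x)\,x\,dx=0 .$$
The space $\mathfrak k$ is unchanged. The symbol $O(\rho^k)$ will denote $\rho^k$ times a function that is smooth in all variables, including at $\rho=0$. Such expansions can be differentiated with respect to the frame.

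On a fixed large ball containing $\Sigma$, consider the metrics $g_{f,\rho}=\rho^{-2}\chi_{f,\rho}^*G$. Their coefficients are those of $G$ in normal coordinates, evaluated at $\rho x$. Hence
$$g_{f,\rho}=\delta+\rho^2\gamma_f+O(\rho^3), \tag{6}$$
where $\gamma_f$ is a universal linear function of $f^*\mathrm{Rm}_q$.

We also need to compare charts. Given $v\in\mathbb R^n$ and $P\in O(n)$, let $f'$ be the parallel transport of $fP$ along the geodesic from $q$ to $\exp_q(\rho fv)$. The map $T=\chi_{f,\rho}^{-1}\circ\chi_{f',\rho}$ is an isometry from $g_{f',\rho}$ to $g_{f,\rho}$, and
$$T(x)=v+Px+O(\rho). \tag{7}$$
Indeed, $\rho T(x)$ is smooth in all variables, vanishes at $\rho=0$, and has $\rho$-derivative $v+Px$ there. In particular, moving the origin does not affect the notion of concentration.

For $\Sigma^w$ in the metric $g=g_{f,\rho}$, consider the system
$$\mathsf H_i-h_i=\kappa_i^\perp\ \text{ on }D,\qquad g(\mathsf N_0,\mathsf N_1)=g(\mathsf N_0,\mathsf N_2)=-\tfrac12\ \text{ on }\partial D. \tag{8}$$
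Near the model, the boundary conditions say that the sheets meet at $120^\circ$.

The $\mathsf H_i$ are smooth functions of $f$, $\rho$ and the 2-jet of $w$, and the $\mathsf N_i$ involve only the 1-jet. So (8) is a smooth equation with values in $\mathcal Y$. At $\rho=0$ it is solved by $(w,\kappa)=(0,0)$. Apply the implicit function theorem, using Lemma 5 and compactness of the frame bundle. For all small $\rho$ and all $f$, there is a unique solution $(w,\kappa)(f,\rho)$ in a fixed neighbourhood of $0$ in $\mathcal X_0\times\mathfrak k$. It is smooth in $(f,\rho)$, and by (6)
$$w(f,\rho)=\rho^2w_f+O(\rho^3), \tag{9}$$
where $w_f$ is a universal linear function of $\gamma_f$.

The construction is equivariant under the group $O(m)$ fixing $e$. Uniqueness therefore gives
$$w(fP,\rho)=w(f,\rho)\circ P\qquad\text{for }P\in O(m). \tag{10}$$
So the following depend only on $(q,s)=(q,fe)\in UTM$:
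$$S_\rho(q,s)=\chi_{f,\rho}\big(\Sigma^{w(f,\rho)}\big),\qquad \Psi_\rho(q,s)=E_{g_{f,\rho}}\big(\Sigma^{w(f,\rho)}\big).$$
If $H_0=0$, the construction is also equivariant under $z\mapsto-z$, which acts by $w\mapsto-(w_0,w_2,w_1)$. In that case the set $S_\rho$ and the function $\Psi_\rho$ are even in $s$.

**Proposition 6.** *For small $\rho>0$, $S_\rho(q,s)$ is a $\rho$-bubble if and only if $(q,s)$ is a critical point of $\Psi_\rho$.*

*Proof.* If it is a $\rho$-bubble, then (2) vanishes for every deformation, so $d\Psi_\rho=0$ at $(q,s)$.

For the converse we test against the multiplier, an idea of Kapouleas used in [PX] and [DM]. Suppose that $(q,s)$ is critical and $\kappa=\kappa(f,\rho)\ne0$. Write $\hat\kappa=\kappa/|\kappa|=v+Ax$. Let $f_t$ and $T_t$ be the frame and transition map of (7) for the pair $(tv,\exp(tA))$. Then
$$\Psi_\rho(f_t)=E_{g_{f,\rho}}\big(T_t(\Sigma^{w(f_t,\rho)})\big).$$
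By (7) and (9), the velocity of this family at $t=0$ is $Z=\hat\kappa\circ F_i+O(\rho)$ on the $i$-th sheet. So (2) and (8) give
$$0=\sum_i\int\kappa_i^\perp\,g(Z,\mathsf N_i)=|\kappa|\Big(\|\hat\kappa^\perp\|_{L^2(\Sigma)}^2+O(\rho)\Big).$$
The norm is bounded below on the unit sphere of $\mathfrak k$, and the error is uniform. For small $\rho$ this is a contradiction. Hence $\kappa=0$, and the mean curvatures and angles are as required.

The sheets are smooth in their interiors, so it remains to prove smoothness at $\partial D$. By (10), $P\mapsto w\circ P$ is a smooth map $O(m)\to C^{2,\alpha}$. Thus all angular derivatives of $w$, of every order, lie in $C^{2,\alpha}$.

The system (8) is quasilinear, and its coefficient of $\partial_r^2w$ is close to an invertible diagonal matrix. On $\{r\ge\frac12\}$ it therefore expresses $\partial_r^2w$ as a smooth function of $\xi$, $w$, and derivatives of $w$ containing at most one $\partial_r$. By induction on the number of radial derivatives, all derivatives of $w$ are continuous up to $r=1$. ∎

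**Proposition 7.** *Put $a=\frac12\int u>0$, $a'=\frac14\int uy_1^2$ and $\beta=\frac14\int u\,(z^2-y_1^2)$. There is a quadratic form $Q$, depending only on $\Sigma$, such that with $W$ as in Theorem 2,*
$$\Psi_\rho(q,s)=E_\delta(\Sigma)-a\rho^2\,\mathrm{Sc}(q)-\rho^4\big(a'\Delta\mathrm{Sc}(q)+W_q(s)\big)+O(\rho^5). \tag{11}$$

*Proof.* Write $g=g_{f,\rho}$ and $w=w(f,\rho)$. We claim that each of the quantities
$$E_g(\Sigma^w)-E_g(\Sigma)\qquad\text{and}\qquad E_g(\Sigma)-E_\delta(\Sigma)+\tfrac12\int u\,\mathrm{Sc}_g\,dx$$
equals $\rho^4$ times a universal quadratic form in $\gamma_f$, up to $O(\rho^5)$.

For the first, apply Taylor's formula in $w$ and insert (9). By (2) and (6), the first derivative at $w=0$ is $\rho^2$ times a linear function of $\gamma_f$, up to $O(\rho^3)$. The second derivative is the Euclidean one, up to $O(\rho^2)$. For the second quantity, apply Taylor's formula in $g$, using Lemma 4 and (6). This proves the claim.

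Now add the two quantities. Since $\mathrm{Sc}_g=\rho^2\,\mathrm{Sc}\circ\chi_{f,\rho}$, we obtain
$$\Psi_\rho=E_\delta(\Sigma)-\frac{\rho^2}2\int u(x)\,\mathrm{Sc}\big(\exp_q(\rho fx)\big)\,dx-\rho^4Q(f^*\mathrm{Rm}_q)+O(\rho^5).$$
Expand $\mathrm{Sc}$ to second order at $q$. The linear term integrates to zero by the choice of origin. By the rotational symmetry of $u$,
$$\tfrac14\int u\,\nabla^2\mathrm{Sc}_q(fx,fx)\,dx=a'\Delta\mathrm{Sc}(q)+\beta\,\nabla^2\mathrm{Sc}_q(s,s).$$
This gives (11). The coefficient $W$ depends only on $(q,s)$ because $\Psi_\rho$ does. ∎

## 5. Proof of Theorem 1

**Critical points near $p$.** Trivialize $UTM$ near $p$ by an orthonormal frame field, so that $s\in S^m$. By (11),
$$\Phi_\rho(q,s):=\frac{E_\delta(\Sigma)-\Psi_\rho(q,s)}{a\rho^2}=\mathrm{Sc}(q)+O(\rho^2).$$
Since $p$ is nondegenerate, the implicit function theorem gives a unique solution
$$q_\rho(s)=p+O(\rho^2)$$
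of $\partial_q\Phi_\rho=0$ near $p$. Every critical point of the function $s\mapsto\Phi_\rho(q_\rho(s),s)$ on $S^m$ gives a critical point of $\Psi_\rho$. By Proposition 6, it gives a $\rho$-bubble within distance $O(\rho)$ of $p$. This proves (E).

That function has at least two critical points. If $H_0=0$ it descends to $\mathbb{RP}^m$, where it has at least $m+1$.

**Critical points in general.** The function $\Psi_\rho$ has at least $\operatorname{cat}(UTM)$ critical points. If $H_0=0$ it descends to $\mathbb PTM$, where it has at least $\operatorname{cat}(\mathbb PTM)$. The closeness to $\Sigma$ claimed in the theorem is (9).

It remains to show that different critical points give different bubbles. Let $z_*e$ be the midpoint of the poles of $\Sigma_1$ and $\Sigma_2$.

**Lemma 8.** *Let $\rho$ be small and let $S$ be $C^2$-close to $\Sigma$. Then $\chi_{f,\rho}(S)$ has a unique pair of points at maximal distance. In the chart, they lie near the poles of $\Sigma_1$ and $\Sigma_2$.*

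*Let $\sigma$ be the unit speed geodesic extending the segment between them, directed from sheet 2 to sheet 1, with the midpoint at time $\rho z_*$. If $S=\Sigma^w$ with $w$ small, then*
$$w\in\mathcal X_0\iff(\sigma(0),\sigma'(0))=(q,fe).$$

*Proof.* Let $R_1,R_2$ be the radii of the two outer spheres, and let $d=\zeta_1-\zeta_2$. The spheres meet transversally, so $d>|R_1-R_2|$. The set $\Sigma$ lies in the union of the two closed balls. So its diameter is $d+R_1+R_2$, attained only at the two poles.

This maximum is nondegenerate on $\Sigma_1\times\Sigma_2$. Indeed, for unit vectors $\omega_1,\omega_2$,
$$|de+R_1\omega_1+R_2\omega_2|^2=(d+R_1+R_2)^2-\sum_{j=1,2}dR_j|\omega_j-e|^2-R_1R_2|\omega_1-\omega_2|^2 .$$
As $\rho\to0$, the rescaled squared distance of $M$ converges smoothly in the chart to the Euclidean one. So the distance on $S_1\times S_2$ has exactly one critical point near the pair of poles, and this is the unique maximizing pair.

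Now let $S=\Sigma^w$. The axis is a unit speed geodesic of $g_{f,\rho}$. Near the pole, it meets sheet $j$ only at $F_j^w(0)=F_j(0)+w_j(0)e$. By the Gauss lemma, it does so orthogonally exactly when the tangent plane is horizontal. By (3), this means $dw_j(0)=0$.

Hence the maximizing pair lies on the axis if and only if $dw_1(0)=dw_2(0)=0$. Its midpoint is then $z_*e$ if and only if $w_1(0)+w_2(0)=0$. ∎

By Lemma 8, the set $S_\rho(q,s)$ determines $(q,s)$ once its two outer sheets are labelled. If $H_0>0$, their mean curvatures distinguish them. If $H_0=0$, then $z_*=0$, and exchanging the labels only replaces $s$ by $-s$. So the bubbles counted above are distinct, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

**Positivity of $\beta$.** On $B_j$ we have $\nabla u=-|k_j|(x-\zeta_je)$. Put $I_j=|k_j|\int_{B_j}y_1^2z\,dx$. Integration by parts gives
$$0=\int uz=-\int y_1z\,\partial_{y_1}u=I_1+I_2,$$
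$$4\beta=-\int y_1z\,(z\,\partial_{y_1}u-y_1\partial_zu)=\zeta_1I_1+\zeta_2I_2=(\zeta_1-\zeta_2)I_1 .$$
The chamber $B_2$ lies below the hyperplane of $\Gamma$. The part of $B_1$ below that hyperplane reflects into $B_1$, because $|\theta_0|<\theta_1$. So the mean of $z$ with weight $y_1^2$ is larger on $B_1$ than on $B_2$. Together with $I_1+I_2=0$, this forces $I_1>0$. Hence $\beta>0$.

**Part (b).** We have $\mathrm{Sc}(q_\rho(s))=\mathrm{Sc}(p)+O(\rho^4)$, so (11) gives
$$a\rho^{-2}\big(\Phi_\rho(q_\rho(s),s)-\mathrm{Sc}(p)\big)=a'\Delta\mathrm{Sc}(p)+W_p(s)+O(\rho).$$
A nondegenerate critical point of $W_p$ therefore persists for small $\rho$. Proposition 6 and (9) give the required bubbles.

**Part (a).** Let $S_j$ concentrate at $(p,s)$. We show that for large $j$, the bubble $S_j$ belongs to the family constructed in §4.

First we adjust the frames. Let $\sigma_j$ be the geodesic that Lemma 8 associates with $S_j$. In the charts $\chi_{f_j,\rho_j}$, the maximizing pairs converge to the poles. So $\sigma_j(0)$ is at distance $o(\rho_j)$ from the base point of $f_j$, and $\sigma_j'(0)\to s$. By (7), we may replace the $f_j$ by frames over $(\sigma_j(0),\sigma_j'(0))$ and keep the convergence to $\Sigma$.

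Next we write $S=\chi_{f_j,\rho_j}^{-1}(S_j)$ in the form $\Sigma^w$. Extend its sheets slightly past the junction. Near $\Sigma_i$, the extended sheet is the zero set of a function $\tilde\phi_i$, which tends to $\phi_i$ in $C^{2,\alpha}$ as $j\to\infty$. For each $\xi\in D$, consider the three equations
$$\tilde\phi_i\big(F_i^w(\xi)\big)=0,\qquad i=0,1,2,$$
for the unknown $w(\xi)\in\mathbb R^3$. For $\tilde\phi_i=\phi_i$, they have the solution $0$, with Jacobian matrix the identity. So for large $j$ they have a unique small solution, and $w\to0$ in $C^{2,\alpha}$.

The junction of $S$ is a small normal graph $\{\xi+V(\xi)\}$ over $\Gamma$. By (1), the numbers $V\cdot N_i$ solve the three equations on $\partial D$, so they equal the $w_i$ there. Thus $w\in\mathcal X$, and $F_i^w(D)$ is a disc in the extended sheet bounded by the junction of $S$. This disc must be the sheet itself, so $S=\Sigma^w$.

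By Lemma 8, $w\in\mathcal X_0$. The pair $(w,0)$ solves (8), so uniqueness gives $S_j=S_{\rho_j}(\sigma_j(0),\sigma_j'(0))$. By Proposition 6, $(\sigma_j(0),\sigma_j'(0))$ is a critical point of $\Psi_{\rho_j}$.

Differentiate (11), divide by $\rho_j^2$ and let $j\to\infty$. This gives $d\,\mathrm{Sc}(p)=0$. Differentiating only along the fibre and dividing by $\rho_j^4$ gives $dW_p(s)=0$. ∎

**Remark.** The function $W_p$ is even, so it has at least $2(m+1)$ critical points. If $p$ is nondegenerate, $W_p$ is a Morse function and $H_0>0$, then there are at least $2(m+1)$ distinct $\rho$-bubbles near $p$.

## 7. Proof of Theorem 3

Take coordinates centred at a point $p$, and put $\tau(x)=x_1+\dots+x_n$. Choose a metric $G_\varepsilon$ which near $p$ equals $\exp(2\varphi)\,\delta$, where
$$\varphi=\frac\varepsilon2\sum_{l=1}^n l\,x_l^2+|x|^4+\tau(x)^4 .$$
Since $\varphi$ is even, $p$ is a critical point of $\mathrm{Sc}$. The formulas for a conformal change give
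$$\mathrm{Ric}_p=-\varepsilon\Big((n-2)\operatorname{diag}(1,\dots,n)+\tfrac{n(n+1)}2I\Big),$$
$$\mathrm{Sc}=-(n-1)\exp(-2\varphi)\big(2\Delta\varphi+(n-2)|\nabla\varphi|^2\big).$$
For $\varepsilon\ne0$ and $n\ge3$, the unit eigenvectors of $\mathrm{Ric}_p$ are exactly $\pm e_1,\dots,\pm e_n$.

For $\varepsilon=0$ we have $\mathrm{Rm}_p=0$ and
$$\nabla^2\mathrm{Sc}_p(s,s)=-16(n-1)\big((n+2)|s|^2+3n\,\tau(s)^2\big).$$
So $p$ is nondegenerate, and on the unit sphere
$$W_p(s)=\text{const}-48n(n-1)\beta\,\tau(s)^2 .$$
At $s=\pm e_l$, the derivative of $\tau^2$ in a tangent direction $e_{l'}$, $l'\ne l$, is $\pm2$. Since $\beta>0$, none of the points $\pm e_l$ is critical for $W_p$.

The tensors $\mathrm{Rm}_p$ and $\nabla^2\mathrm{Sc}_p$ depend continuously on $\varepsilon$, while $\beta$ and $Q$ do not depend on the metric. So for small $\varepsilon\neq0$, the point $p$ is still nondegenerate and no $\pm e_l$ is critical for $W_p$. By Theorem 2(a), no sequence of bubbles concentrates at $(p,\pm e_l)$. ∎

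The same continuity argument applies to all metrics near $G_\varepsilon$, with $p$ replaced by the nearby critical point. So a genericity assumption cannot rescue (A).

### The source of the discrepancy

Assertion (A) is deduced in [DM] from their expansion (1.1). There the leading nonconstant term of the reduced energy contains a nonzero multiple of $\mathrm{Ric}(s,s)$. By (11), that coefficient is zero.

In the area expansion of [DM, §3.2], the trace of $\langle R(\Theta,\cdot)\Theta,\cdot\rangle$ over the tangent plane of a sheet is taken to be $\mathrm{Ric}(\Theta,\Theta)$, where $\Theta$ is the position vector. In their conventions this trace is
$$-\mathrm{Ric}(\Theta,\Theta)-\langle R(\Theta,N)\Theta,N\rangle .$$
The last term vanishes on a sphere centred at the origin, but in general not on the sheets of a double bubble.

The cancellation can be checked by hand, independently of Lemma 4. In $\mathbb R^3$, take the symmetric double bubble whose outer sheets lie on the unit spheres centred at $\pm e/2$, so that $H_1=H_2=2$. Take the metric $(1+2t\psi)\delta$ with $\psi=2z^2-|y|^2$. To first order in $t$, it has $\mathrm{Sc}=0$ and $\mathrm{Ric}(e,e)=-4t$. Direct integration gives
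$$\int_\Sigma\psi=2\cdot\frac{9\pi}4-\frac{9\pi}{32}=\frac{135\pi}{32},\qquad\int_{B_1\cup B_2}\psi=\frac{45\pi}{32}.$$
The derivative of the energy at $t=0$ is therefore $2\int_\Sigma\psi-6\int_{B_1\cup B_2}\psi=0$.
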